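\documentclass[12pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\PL}{\mathrm{PreLie}}
\newcommand{\CPL}{\mathrm{ComPreLie}}
\newcommand{\FMan}{\mathrm{FMan}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Jet algebras and embedding of $F$-manifold algebras}
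\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laubie proved that the operad $\FMan$ embeds in the operad $\CPL$ in characteristic $0$, which means that free $F$-manifold algebras embed in $\CPL$--algebras. We prove that every $F$-manifold algebra without nilpotent elements embeds in a $\CPL$--algebra, over any perfect field. The hypothesis cannot be removed: there is a $3$-dimensional $F$-manifold algebra whose enveloping $\CPL$--algebra is zero. We give a necessary and sufficient condition for an embedding to exist, and a Poincar\'e--Birkhoff--Witt theorem for smooth algebras. At the level of operads, we show that the embedding exists over any commutative ring, and that $\CPL$ is a free left $\FMan$--module in characteristic $0$.
\end{abstract}

\maketitle

\section*{Introduction}

An $F$-manifold algebra has a commutative product and a Lie bracket, tied by the identity that Hertling and Manin \cite{HM} found for vector fields on Frobenius manifolds. Dotsenko \cite{Dot} computed the dimensions of the corresponding operad $\FMan$. He also observed that every $\CPL$--algebra, in the sense of \cite{Foi2}, is an $F$-manifold algebra, and conjectured that the morphism $\FMan\to\CPL$ is injective. Laubie \cite{Lau} proved this conjecture in characteristic $0$, using hypertrees and operadic twisting. His theorem is a statement about free algebras, and it is, to our knowledge, the strongest one available for this morphism. Much more is known for the morphism $\Lie\to\PL$. Every Lie algebra embeds in a pre-Lie algebra, with a Poincar\'e--Birkhoff--Witt (PBW) theorem, see \cite{Seg,DT}. Moreover, free pre-Lie algebras are free Lie algebras in characteristic $0$, see \cite{Foi1,Cha}. We study how much of this remains true for $\FMan\to\CPL$.

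The first question is whether every $F$-manifold algebra $A$ embeds in its enveloping $\CPL$--algebra $\Env(A)$. We relate it to the formal integrability of a Hamilton--Jacobi system, which gives the main theorem. Recall that a commutative algebra is \emph{geometrically reduced} if it has no non-zero nilpotent element after any extension of the ground field. Over a perfect field, this just means that it has no non-zero nilpotent element.

\begin{thm*}[Th.~\ref{thm:main} and Th.~\ref{thm:pbw}]
Let $A$ be an $F$-manifold algebra over a field $\K$. If its commutative algebra is geometrically reduced, then $A\to\Env(A)$ is injective. If the unital algebra $\K\oplus A$ is formally smooth, then moreover $\gr\Env(A)\simeq\Env(A^0)$, where $A^0$ is $A$ with the zero bracket.
\end{thm*}

The statement without any hypothesis is false over every field (Theorem~\ref{thm:counter}), and Theorem~\ref{thm:crit} characterizes the algebras that do embed. We also strengthen Laubie's theorem at the level of operads in two ways:

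\begin{thm*}[Th.~\ref{thm:free} and Prop.~\ref{prp:charp}]
In characteristic $0$, the operad $\CPL$ is a free left $\FMan$--module. A non-zero free $\CPL$--algebra is a free $F$-manifold algebra if and only if the characteristic is $0$.
\end{thm*}

\begin{thm*}[Cor.~\ref{crl:ring}]
Over any commutative ring, the map $\FMan(n)\to\CPL(n)$ is a split injection of free modules, and $\FMan(n)$ has rank $n^{n-1}$.
\end{thm*}

The proofs do not rely on \cite{Lau}. The theorem of \cite{Dot} is only used for the value $n^{n-1}$.

\medskip
\paragraph*{\textbf{Organization of the paper}} Section~\ref{sec:def} fixes the notation and recalls the interpretation of the Hertling--Manin identity by coisotropic ideals. In Section~\ref{sec:free}, we prove the freeness theorem and describe the free $F$-manifold algebras over any field. In Section~\ref{sec:cocycle}, we reduce the embedding problem to the construction of an injective multiplicative cocycle. The universal multiplicative cocycle takes its values in a jet algebra, which is computed over the smooth locus in Section~\ref{sec:jet}. The last section contains the main theorem and the counterexamples.

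\section{$F$-manifold algebras and $\CPL$--algebras}\label{sec:def}

The field $\K$ is arbitrary unless stated otherwise, and we follow \cite{LV} for operads. Commutative algebras are associative and need not have a unit. For such an algebra $A$, we write $A^2$ for the span of the products and $A_+=\K\oplus A$ for the algebra with a unit adjoined. The symmetric algebra of $V$ is $S(V)$, with augmentation ideal $\bar S(V)$. Lie brackets are alternating. The enveloping algebra $U(\g)$ of a Lie algebra has product $*$, coproduct $u\mapsto\sum u_{(1)}\otimes u_{(2)}$, counit $\varepsilon$ and augmentation ideal $\bar U(\g)$.

\begin{dfn}
An \emph{$F$-manifold algebra} is a commutative algebra $A$ with a Lie bracket such that:
\begin{multline}\label{eq:HM}
[ab,cd]=a[b,cd]+b[a,cd]+c[ab,d]+d[ab,c]\\-ac[b,d]-ad[b,c]-bc[a,d]-bd[a,c].
\end{multline}
A \emph{$\CPL$--algebra} is a commutative algebra $B$ with a linear map $b\mapsto\nabla_b$ from $B$ to its derivations such that:
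$$[\nabla_a,\nabla_b]=\nabla_{[a,b]},\qquad\text{where }[a,b]=\nabla_ab-\nabla_ba.$$
\end{dfn}

The right pre-Lie product of $B$ is $(a,b)\mapsto\nabla_ba$. Our bracket is the opposite of the one in \cite{Dot,Lau}, which is harmless since \eqref{eq:HM} is linear in the bracket. Every $\CPL$--algebra is an $F$-manifold algebra \cite{Dot}. Indeed, \eqref{eq:HM} says that $a\mapsto[a,cd]-c[a,d]-d[a,c]$ is a derivation, and this map is $c\nabla_d+d\nabla_c-\nabla_{cd}$. We denote by $\Env$ the left adjoint of this forgetful functor. The free algebras on $V$ are denoted $\Lie(V)$, $\FMan(V)$ and $\CPL(V)$, and the operads consist of their multilinear parts. These definitions make sense over any commutative ring.

We will use \eqref{eq:HM} in two ways. First, it shows that \emph{$A^2$ is a Lie subalgebra of $A$}. For the second, write $p(a)$ for the generator of $S(A)$ associated to $a\in A$, and equip $S(A)$ with the Poisson bracket $\{p(a),p(b)\}=p([a,b])$. The next lemma is the algebraic form of a theorem of Hertling, Manin and Teleman \cite[Theorem~2.5]{HMT}.

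\begin{lem}\label{lem:coiso}
Let $A$ be a commutative algebra with a Lie bracket, and let $I$ be the kernel of the morphism $S(A)\to A_+$ sending $p(a)$ to $a$. Then \eqref{eq:HM} holds if and only if $\{I,I\}\subseteq I$.
\end{lem}

\begin{proof}
The ideal $I$ is generated by the elements $p(a)p(b)-p(ab)$, and the inclusion can be checked on generators. The image of $\{p(a)p(b)-p(ab),p(c)p(d)-p(cd)\}$ in $A_+$ is the difference of the two sides of \eqref{eq:HM}.
\end{proof}

\begin{dfn}
Let $\g$ be a Lie algebra. A \emph{differential $\g$--algebra} is a commutative algebra on which $\g$ acts by derivations. A \emph{cocycle} with values in a $\g$--module $M$ is a linear map $\iota:\g\to M$ such that $\iota([a,b])=a\cdot\iota(b)-b\cdot\iota(a)$.
\end{dfn}

Recall that cocycles correspond to the Lie algebra sections of $\g\ltimes M\to\g$, and also, by restriction to $\g$, to the morphisms of left modules $\bar U(\g)\to M$. A $\CPL$--algebra $B$ is a differential $B$--algebra through $\nabla$, and its identity map is a cocycle.

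\begin{lem}\label{lem:transport}
Let $B$ be a $\CPL$--algebra and $\pi:M\to B$ be a morphism of differential $B$--algebras. Then $\nabla_mn=\pi(m)\cdot n$ makes $M$ a $\CPL$--algebra and $\pi$ a morphism of $\CPL$--algebras. Assume that $\sigma:B\to M$ is a morphism of $\CPL$--algebras with $\pi\sigma=\id$, whose image generates $M$ as a differential $B$--algebra. Then $\pi$ is bijective.
\end{lem}

\begin{proof}
We have $\pi(\nabla_mn)=\nabla_{\pi(m)}\pi(n)$. Hence $\pi$ preserves brackets, which gives $[\nabla_m,\nabla_n]=\nabla_{[m,n]}$. Since $\sigma(\nabla_ab)=a\cdot\sigma(b)$, the image of $\sigma$ is a differential $B$--subalgebra, so $\sigma$ is surjective.
\end{proof}

\section{The operad $\CPL$ as a left $\FMan$--module}\label{sec:free}

In this section, algebras are graded by positive weights, $V$ is in weight $1$, and $h_Y=\sum\dim(Y_i)t^i$. Let $\amalg$ be the coproduct of Lie algebras. For a graded Lie algebra $\g$ of finite dimension in each weight, set $e_\g=\prod_i(1-t^i)^{\dim\g_i}$. The classical PBW theorem gives $h_{U(\g)}=1/e_\g$. Since $U(\g\amalg\Lie(Y))=\bigoplus_{j\geq0}U(\g)\otimes(Y\otimes U(\g))^{\otimes j}$, we have:
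\begin{equation}\label{eq:coprod}
e_{\g\amalg\Lie(Y)}=e_\g-h_Y.
\end{equation}

Let us first give a way to recognize free $F$-manifold algebras. Let $B$ be a graded $F$-manifold algebra, $Y$ a graded subspace, and $W$ a graded complement of $B^2$. Consider the conditions:
\begin{itemize}
\item[(F1)] the morphism of commutative algebras $\bar S(W)\to B$ is bijective;
\item[(F2)] the morphism of Lie algebras $B^2\amalg\Lie(Y)\to B$ is bijective.
\end{itemize}
The first map is always surjective, and (F1) does not depend on $W$. The second map is surjective whenever $Y$ generates $B$, because its image contains $B^2$ and is therefore closed under both operations.

\begin{lem}\label{lem:recog}
If \textup{(F1)} and \textup{(F2)} hold, then $\varphi:\FMan(Y)\to B$ is an isomorphism.
\end{lem}

\begin{proof}
Let $G=\FMan(Y)$, and assume that $\varphi$ is bijective in weights less than $n$. Let $W'$ be a graded complement of $G^2$ in $G$. Then $\varphi(W')$ is a complement of $B^2$ in those weights. In
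$$S^{\geq2}(W')_n\longrightarrow (G^2)_n\longrightarrow (B^2)_n,$$
the first map is surjective and the composite is bijective by (F1). Hence $G^2\to B^2$ is bijective in weights at most $n$. By (F2), the composite
$$(G^2\amalg\Lie(Y))_n\longrightarrow G_n\longrightarrow B_n$$
is then bijective. Its first map is surjective, so $\varphi$ is bijective in weight $n$.
\end{proof}

For the rest of this section, let $B=\CPL(V)$, $C=B^2$ and $U=U(B)$. The action $\nabla$ makes $H=B/C$ a $U$--module. Let $q:B\to H$ be the projection. The following proposition is the analogue of \cite[Theorem~3.3]{CL}; descriptions of $B$ by trees are given in \cite{Foi2,Lau}.

\begin{prp}\label{prp:freeCPL}
The morphism of differential $B$--algebras $\bar S(U\otimes V)\to B$ extending the identity of $V$ is bijective. In particular, $B$ satisfies \textup{(F1)} and $H\simeq U\otimes V$.
\end{prp}

\begin{proof}
Apply Lemma~\ref{lem:transport}, with $\sigma$ the morphism extending $v\mapsto1\otimes v$.
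\end{proof}

\begin{lem}\label{lem:star}
The formula $b\star m=q(b)m+b\cdot m$, where $B$ acts on $S(H)$ by derivations in the second term, defines a $U$--module structure on $S(H)$. For this structure,
$$\bar U(B)/(U*C)\simeq\bar S(H).$$
\end{lem}

\begin{proof}
The formula defines an action because $q$ is a cocycle. Since $C\star1=0$, we get a map $U/(U*C)\to S(H)$, $u\mapsto u\star1$. The ordered monomials $b_1*\dots*b_j$ in a basis of a complement of $C$ form a basis of the source. Such a monomial is sent to $q(b_1)\cdots q(b_j)$ plus terms of lower polynomial degree, so the map is bijective. It sends $1$ to $1$, and $\bar U(B)$ into $\bar S(H)$.
\end{proof}

For pre-Lie algebras, the action $\star$ appears in \cite{OG,Cha}. In the next proof, the filtration of $S(H)$ and the projectivity of its quotients are taken from Chapoton's argument \cite{Cha}. The additional points are to work relative to the Lie subalgebra $C$, and to conclude by Lemma~\ref{lem:recog}.

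\begin{thm}\label{thm:free}
Assume that $\K$ has characteristic $0$. There is a subspecies $\Y$ of $\CPL$, containing the unit, such that $\FMan\circ\Y\to\CPL$ is an isomorphism. In particular, $\CPL(V)$ is the free $F$-manifold algebra on $\Y(V)$.
\end{thm}

\begin{proof}
Let $\Y(n)$ be an $\mathfrak S_n$--stable complement in $\CPL(n)$ of the span of the commutative products and of the brackets of two operations. Then $Y=\Y(V)$ is a graded complement of $C+[B,B]$ in $B$. It is enough to prove that $\FMan(Y)\to B$ is bijective when $V$ is finite dimensional. By Lemma~\ref{lem:recog} and Proposition~\ref{prp:freeCPL}, only (F2) has to be checked.

The module $(\bar S(H),\star)$ is filtered by the submodules $S^{\geq j}(H)$, $j\geq1$, and the filtration is finite in each weight. Its quotients are the $S^j(H)$ with the diagonal action. Over the Hopf algebra $U$, the tensor product of a free module with any module is free. Hence $H^{\otimes j}$ is free, and its direct summand $S^j(H)$ is projective. It follows that $\Tor_1^U(\K,\bar S(H))=0$. As $U$ is connected graded, $\bar S(H)$ is a free graded module. By Lemma~\ref{lem:star}, its space of generators is:
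$$\bar U(B)/(\bar U(B)*\bar U(B)+C)=B/([B,B]+C)\simeq Y.$$
The Hilbert series of $U/(U*C)$ is $e_C/e_B$. Hence $e_C/e_B-1=h_Y/e_B$, that is, $e_B=e_C-h_Y$. By \eqref{eq:coprod}, the Lie algebras $C\amalg\Lie(Y)$ and $B$ have the same dimension in each weight. The map between them is surjective by induction on the weight, since $B=C+Y+[B,B]$. Hence it is bijective.
\end{proof}

\begin{rmk}
Restricting to the unit of $\Y$ gives back the theorem of \cite{Lau}. Since $\dim\FMan(n)=n^{n-1}$, the exponential generating series of $\Y$ is $f\exp(-f)$, with $f$ that of $\CPL$. The first dimensions of $\Y$ are $1,1,4,33,406$.
\end{rmk}

\begin{prp}\label{prp:freeFMan}
Over any field, $\FMan(V)$ satisfies \textup{(F1)}, and \textup{(F2)} with $Y=V$. For $V$ of a given finite dimension, its Hilbert series does not depend on the field.
\end{prp}

\begin{proof}
Working one multidegree at a time, we may assume that $V$ is finite dimensional. Write $G^\K$ for the free algebra over $\K$.

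Let $\K=\Q$. With the notation of the previous proof, $V=Y_1$, so $G^\Q$ is a graded retract of $B=\FMan(Y)$. The map in (F2) for $G^\Q$ is a retract of the one for $B$, hence is bijective. A graded complement of $(G^\Q)^2$ extends to a graded complement of $B^2$, which gives (F1).

Let $\K$ be arbitrary. We have $G^\K_n=\K\otimes G_n^\Z$ with $G_n^\Z$ a finitely generated abelian group, so $\dim G_n^\K\geq\dim G_n^\Q$. Let $c_n^\K$ and $w_n^\K$ be the dimension and the codimension of $(G^\K)^2$ in weight $n$. Assume that these numbers agree with those over $\Q$ in weights less than $n$. The surjectivity of the map in (F1) gives $c_n^\K\leq c_n^\Q$. By \eqref{eq:coprod}, we have $e_{\g\amalg\Lie(V)}/e_\g=1-t\dim(V)/e_\g$. Thus $\dim(\g\amalg\Lie(V))_n-\dim\g_n$ only depends on $\dim V$ and on the $\dim\g_i$ with $i<n$. The surjectivity of the map in (F2) therefore gives $w_n^\K\leq w_n^\Q$. Since $c_n^\K+w_n^\K\geq c_n^\Q+w_n^\Q$, both inequalities are equalities, and both maps are bijective in weight $n$.
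\end{proof}

\begin{prp}\label{prp:charp}
If $\K$ has characteristic $\ell>0$ and $V\neq0$, then $\CPL(V)$ is not a free $F$-manifold algebra.
\end{prp}

\begin{proof}
Assume that $B=\FMan(Y)$. Then $B=C\amalg\Lie(Y)$ by Proposition~\ref{prp:freeFMan}. A cocycle of $B$ vanishing on $C$ is thus freely determined by its values on $Y$, which means that $\bar U(B)/(U*C)\simeq U\otimes Y$. As $U$ is a domain, the module $\bar S(H)$ of Lemma~\ref{lem:star} is torsion-free. However, $c\star h^\ell=0$ for all $c\in C$ and $h\in H$, and both $C$ and $H$ are non-zero.
\end{proof}

\section{Multiplicative cocycles and formal vector fields}\label{sec:cocycle}

From now on, $A$ is an arbitrary $F$-manifold algebra.

\begin{dfn}
A \emph{multiplicative cocycle} is a cocycle $\iota:A\to M$, with $M$ a differential $A$--algebra, such that $\iota(ab)=\iota(a)\iota(b)$.
\end{dfn}

A morphism from $A$ to a $\CPL$--algebra is a multiplicative cocycle. A multiplicative cocycle is a weaker datum, since only the elements of $A$ act on $M$. We show that it is nevertheless enough to produce an embedding. The idea is that $\iota$ immerses the formal group of $A$ in the vector space $M$, and that vector fields on $M$ form a $\CPL$--algebra.

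Let $U=U(A)$. For a vector space $W$, we regard $\Hom(U,W)$ as the $W$--valued functions on the formal group, as in \cite{Bla}. For $\xi\in\Hom(U,A)$ and $g\in\Hom(U,W)$, let us define:
$$(D_\xi g)(u)=\sum g\big(u_{(1)}*\xi(u_{(2)})\big).$$
The operator $D_\xi$ is natural in $W$. The elements of $A$ are primitive and $U$ is cocommutative, so $D_\xi$ is a derivation of the convolution product when $W$ is a commutative algebra. For the same reasons,
$$(D_\xi D_\eta g)(u)=\sum g\big(u_{(1)}*\xi(u_{(2)})*\eta(u_{(3)})\big)+(D_{D_\xi\eta}\,g)(u).$$
Hence we have:
\begin{equation}\label{eq:vf}
[D_\xi,D_\eta]=D_\zeta,\qquad \zeta(u)=(D_\xi\eta-D_\eta\xi)(u)+\sum[\xi(u_{(1)}),\eta(u_{(2)})].
\end{equation}

\begin{prp}\label{prp:cocycle}
Let $\iota:A\to M$ be an injective multiplicative cocycle. The convolution algebra $\Hom(U,M)$ admits a $\CPL$--algebra structure for which the map $\Phi$ given by $\Phi(a)(u)=u\cdot\iota(a)$ is an embedding of $F$-manifold algebras.
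\end{prp}

\begin{proof}
Since $\iota$ is a cocycle, there is $f\in\Hom(U,M)$ with $f(1)=0$ and $f(u*a)=u\cdot\iota(a)$. Choose a linear map $\lambda:M\to A$ with $\lambda\iota=\id$, and let $z=\lambda f$. If $u$ is a PBW monomial, then $(D_\xi z)(u)$ is the sum of $\xi(u)$ and of terms involving only the values of $\xi$ on shorter monomials. Hence $\xi\mapsto D_\xi z$ is a linear automorphism of $\Hom(U,A)$.

For $g\in\Hom(U,M)$, let $\xi_g$ be the unique solution of $D_{\xi_g}z=\lambda g$, and let $\nabla_g=D_{\xi_g}$. This is a derivation. By \eqref{eq:vf}, we have $[D_{\xi_g},D_{\xi_h}]=D_\zeta$ for some $\zeta$, and:
$$D_\zeta z=D_{\xi_g}(\lambda h)-D_{\xi_h}(\lambda g)=\lambda(\nabla_gh-\nabla_hg).$$
Thus $\zeta=\xi_{[g,h]}$, and $\Hom(U,M)$ is a $\CPL$--algebra.

The map $\Phi$ is injective, as $\Phi(a)(1)=\iota(a)$. It is multiplicative by the Leibniz rule in $M$. For $a\in A$, write $D_a$ for the operator associated to $u\mapsto\varepsilon(u)a$. Then $\Phi(a)=D_af$, so $\lambda\Phi(a)=D_az$ and $\nabla_{\Phi(a)}=D_a$. Finally, $[\Phi(a),\Phi(b)]=[D_a,D_b]f=D_{[a,b]}f=\Phi([a,b])$.
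\end{proof}

\section{Jet algebras}\label{sec:jet}

Let us construct the universal multiplicative cocycle. For the PBW theorem, we need to let a larger Lie algebra act. So let $\h$ be a Lie algebra containing $A$ as a Lie subalgebra, and let now $U=U(\h)$. The embedding theorem only uses the case $\h=A$.

\begin{dfn}
Let $P=S(U*A)$ be the symmetric algebra of the left ideal $U*A$, with generators $p(u)$. The Lie algebra $\h$ acts on $P$ by the derivations such that $h\cdot p(u)=p(h*u)$. The algebra $P$ contains $S(A)$, hence the ideal $I$ of Lemma~\ref{lem:coiso}. The \emph{jet algebra} $J(A,\h)$ is the quotient of $P$ by the ideal generated by $U\cdot I$. It is an $A_+$--algebra, and we denote by $\bar J(A,\h)$ its augmentation ideal.
\end{dfn}

The map $p:A\to\bar J(A,\h)$ is a multiplicative cocycle. Since $U*A\simeq U\otimes_{U(A)}\bar U(A)$, any multiplicative cocycle from $A$ to a differential $\h$--algebra $M$ extends uniquely to a morphism of differential $\h$--algebras $\bar J(A,\h)\to M$.

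\begin{rmk}
The algebra $J(A,A)$ describes the functions on the formal group of $A$, up to constants, whose differential satisfies the equations $I$. This is a Hamilton--Jacobi system, in involution by Lemma~\ref{lem:coiso}. The proof below adapts the classical prolongation argument for such systems, see \cite{Gol} for the general theory. No finiteness assumption is needed.
\end{rmk}

Assume that $\h$ has an exhaustive filtration $A=\h_1\subseteq\h_2\subseteq\cdots$ with $[\h_i,\h_j]\subseteq\h_{i+j}$, whose index we call the \emph{level}. Let $U_n$ be the span of the products of elements of $\h$ of total level at most $n$. Choose an ordered basis $(a_i)$ of $A$, and complete it by an ordered family $(b_l)$ to a basis of $\h$ adapted to the filtration. Write $a_\beta$ and $b_\alpha$ for the ordered monomials in these two families, and $|\beta|$, $|\alpha|$ for their total levels. Reordering a product does not increase its level. Hence the $b_\alpha*a_\beta$ with $|\alpha|+|\beta|\leq n$ form a basis of $U_n$.

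The algebra $P$ is the polynomial algebra in the variables $p(b_\alpha*a_\beta)$ with $|\beta|\geq1$. The \emph{order} of such a variable is $|\alpha|+|\beta|-1$. Let $P_n$ be the subalgebra generated by the variables of order at most $n$, so that $P_0=S(A)$. Let $F_nP$ be the span of the monomials of total order at most $n$. We have $U_k\cdot F_nP\subseteq F_{n+k}P$. Write $\partial_i$ for the partial derivative with respect to $p(a_i)$. For $n\geq1$, $u\in U_n$ and $r\in P_0$, the Leibniz rule gives:
\begin{equation}\label{eq:symbol}
u\cdot r-\sum_i(\partial_ir)\,p(u*a_i)\in P_{n-1}\cap F_nP.
\end{equation}
Moreover, since $a_i*a_j-a_j*a_i=[a_i,a_j]$, we have for $r,s\in P_0$:
\begin{equation}\label{eq:jacobi}
\sum_i\big((\partial_ir)(a_i\cdot s)-(\partial_is)(a_i\cdot r)\big)=\{r,s\}.
\end{equation}

Let $R$ be a localization of $A_+$ which is formally smooth over $\K$ ($0$-smooth in the terminology of \cite{Mat}). The conormal sequence of a formally smooth quotient is split exact \cite[Theorem~25.2]{Mat}. As $R$ is a quotient of a localization of $S(A)$, we get a split exact sequence:
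$$0\longrightarrow N=R\otimes_{A_+}I/I^2\overset{d}{\longrightarrow}E=R\otimes A\longrightarrow\Omega=\Omega_{R/\K}\longrightarrow0,$$
with $dr=\sum_i\partial_ir\otimes a_i$. Fix a splitting $E=N\oplus\Omega$. For $n\geq1$, let $Z_n$ be the free $R$--module on the variables of order $n$, and let us define its submodule $Q_n$ by:
$$Z_n=\bigoplus_{|\alpha|\leq n}b_\alpha\otimes S_R^{n+1-|\alpha|}(E)\quad\supseteq\quad Q_n=\bigoplus_{|\alpha|\leq n}b_\alpha\otimes S_R^{n+1-|\alpha|}(\Omega).$$

\begin{prp}\label{prp:jet}
The morphism of $R$--algebras
$$S_R\Big(\bigoplus_{n\geq1}Q_n\Big)\longrightarrow R\otimes_{A_+}J(A,\h)$$
is bijective. If $Q_n$ is placed in degree $n$, it sends the elements of degree at most $n$ onto the $R$--span of the image of $F_nP$.
\end{prp}

\begin{proof}
Let $J_n=R\otimes_{A_+}P_n/(U_n\cdot I)$. Then $J_0=R$, and $R\otimes_{A_+}J(A,\h)$ is the direct limit of the $J_n$. Fix $n\geq1$, and denote by a prime the extension of scalars from $R$ to $J_{n-1}$. We have to show that $S_{J_{n-1}}(Q_n')\to J_n$ is bijective. We compute in
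$$T=J_{n-1}\otimes_{P_{n-1}}P_n=S_{J_{n-1}}(Z_n'),$$
where the image of $U_{n-1}\cdot I$ is zero. The algebra $J_n$ is the quotient of $T$ by the elements $u\cdot r$, with $r\in I$ and $u=b_\alpha*a_\beta$ of level $n$.

By \eqref{eq:symbol}, these elements lie in $J_{n-1}\oplus Z_n'$. For $s\in P_0$, the Leibniz rule gives $u\cdot(sr)=s(u\cdot r)$ in $T$, since all the other terms have a factor in $U_{n-1}\cdot I$. Hence $r\mapsto u\cdot r$ is $P_0$--linear and vanishes on $I^2$. The relations of $J_n$ are thus given by the image of a $J_{n-1}$--linear map:
$$\rho:\bigoplus_{|\alpha|\leq n}b_\alpha\otimes S^{n-|\alpha|}(E')\otimes N'\longrightarrow J_{n-1}\oplus Z_n',\qquad b_\alpha\otimes a_\beta\otimes r\longmapsto(b_\alpha*a_\beta)\cdot r.$$
Let $\bar\rho$ be its component in $Z_n'$. As $A$ is a Lie subalgebra, reordering $a_\beta*a_i$ only creates terms of lower level. So \eqref{eq:symbol} shows that $\bar\rho$ is the direct sum of the multiplication maps $S^j(E')\otimes N'\to S^{j+1}(E')$, with $j=n-|\alpha|$.

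The modules $N'$ and $\Omega'$ are projective. Tensoring the Koszul complex of $N'$ with $S(\Omega')$ gives exact sequences, where $S^{-1}=0$:
$$S^{j-1}(E')\otimes\Lambda^2N'\longrightarrow S^j(E')\otimes N'\longrightarrow S^{j+1}(E')\longrightarrow S^{j+1}(\Omega')\longrightarrow0.$$
Hence the image $L$ of $\bar\rho$ is a complement of $Q_n'$ in $Z_n'$. Moreover, the kernel of $\bar\rho$ is spanned by the elements
$$\kappa=b_\alpha\otimes(a_\gamma\,dr\otimes s-a_\gamma\,ds\otimes r),$$
with $r,s\in I$ and $v=b_\alpha*a_\gamma$ of level $n-1$. In $T$, we have:
\begin{align*}
\rho(\kappa)&=\sum_i\Big((\partial_ir)\big((v*a_i)\cdot s\big)-(\partial_is)\big((v*a_i)\cdot r\big)\Big)\\
&=v\cdot\sum_i\big((\partial_ir)(a_i\cdot s)-(\partial_is)(a_i\cdot r)\big)\\
&=v\cdot\{r,s\}=0.
\end{align*}
The second equality holds because each term in which a factor of $v$ acts on $\partial_ir$ or $\partial_is$ has a factor in $U_{n-1}\cdot I$. The third is \eqref{eq:jacobi}, and the last follows from Lemma~\ref{lem:coiso}.

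Thus $\rho$ vanishes on the kernel of $\bar\rho$, and its image is $\{\chi(x)+x\mid x\in L\}$ for a linear form $\chi:L\to J_{n-1}$. The quotient of $T=S_{J_{n-1}}(L\oplus Q_n')$ by these elements is $S_{J_{n-1}}(Q_n')$, as required.

For the last assertion, the elements of degree at most $n$ are clearly sent to the $R$--span of $F_nP$. Conversely, the decomposition $Z_n'=L\oplus Q_n'$ is already defined over $R$. By \eqref{eq:symbol}, a variable of order $n$ is therefore equal in $J_n$ to an element of $Q_n$ plus an element of the $R$--span of $P_{n-1}\cap F_nP$. By induction on $n$, it has degree at most $n$.
\end{proof}

\section{The embedding of $F$-manifold algebras in $\CPL$--algebras}

Let us start with a criterion that holds without any hypothesis.

\begin{thm}\label{thm:crit}
For an $F$-manifold algebra $A$, the following are equivalent:
\begin{enumerate}
\item the morphism $A\to\Env(A)$ is injective;
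\item $A$ admits an injective multiplicative cocycle;
\item the morphism $A_+\to J(A,A)$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
The morphism in (1) is a multiplicative cocycle, so (1) implies (2). The converse is Proposition~\ref{prp:cocycle}. The universal property of $\bar J(A,A)$ shows that (2) and (3) are equivalent.
\end{proof}

\begin{thm}\label{thm:main}
If the commutative algebra $A$ is geometrically reduced, or if $A_+$ is formally smooth, then $A\to\Env(A)$ is injective. In particular, over a perfect field, every $F$-manifold algebra without non-zero nilpotent elements embeds in a $\CPL$--algebra.
\end{thm}

\begin{proof}
Let $a$ be in the kernel of $A_+\to J(A,A)$. By Proposition~\ref{prp:jet}, the map $R\to R\otimes_{A_+}J(A,A)$ is injective for every formally smooth localization $R$ of $A_+$. So $a$ vanishes in every such $R$. If $A_+$ is formally smooth, then $a=0$.

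If $A$ is geometrically reduced, so is $A_+$. Its localization at a minimal prime ideal is then a separable field extension of $\K$, and separable extensions are formally smooth \cite[Theorem~26.9]{Mat}. Hence $a$ belongs to every minimal prime ideal, so $a=0$. In both cases, Theorem~\ref{thm:crit} concludes the proof.
\end{proof}

\begin{crl}\label{crl:ring}
Let $\Bbbk$ be a commutative ring and $V$ be a free $\Bbbk$--module of finite rank. Then $\FMan(V)\to\CPL(V)$ is a split injection of free $\Bbbk$--modules in each multidegree. In particular, so is $\FMan(n)\to\CPL(n)$, and $\FMan(n)$ has rank $n^{n-1}$.
\end{crl}

\begin{proof}
It is enough to treat $\Bbbk=\Z$. Over a field, the Hilbert series of both algebras are independent of the field. For $\FMan(V)$, this is Proposition~\ref{prp:freeFMan}. For $B=\CPL(V)$, the isomorphism $B\simeq\bar S(U(B)\otimes V)$ determines the dimensions recursively. Hence the homogeneous components over $\Z$, which are finitely generated, are free.

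Over any field, $\FMan(V)_+$ is a polynomial algebra by (F1), and $\Env(\FMan(V))=\CPL(V)$. By Theorem~\ref{thm:main}, our map is injective modulo every prime number, hence it is split injective. The rank can be computed over $\Q$, where it is $n^{n-1}$ by \cite{Dot}.
\end{proof}

Let us now describe the whole enveloping algebra in the smooth case.

\begin{dfn}
Let $F_n\Env(A)$ be the span of the expressions obtained from elements of $A$ using commutative products and at most $n$ occurrences of $\nabla$. Let $A^0$ be the commutative algebra $A$ with the zero bracket.
\end{dfn}

The algebra $\Env(A^0)$ is graded by the number of occurrences of $\nabla$. The associated graded space $\gr\Env(A)$ is a $\CPL$--algebra in which $\nabla_ab=\nabla_ba$ for $a,b\in A$. Hence we have a natural graded morphism $\psi:\Env(A^0)\to\gr\Env(A)$.

\begin{thm}\label{thm:pbw}
If $A_+$ is formally smooth, then $\psi:\Env(A^0)\to\gr\Env(A)$ is an isomorphism.
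\end{thm}

\begin{proof}
Let $B=\Env(A)$. It contains $A$ by Theorem~\ref{thm:main}, so Section~\ref{sec:jet} applies with $\h=B$, $\h_n=F_{n-1}B$ and $R=A_+$. The inclusion of $A$ extends to a morphism of differential $B$--algebras $\pi:\bar J(A,B)\to B$, such that:
\begin{equation}\label{eq:pi}
\pi\big(p(h_1*\dots*h_k*a)\big)=\nabla_{h_1}\cdots\nabla_{h_k}a.
\end{equation}
For the structure of Lemma~\ref{lem:transport}, the map $p:A\to\bar J(A,B)$ is a morphism of $F$-manifold algebras. It extends to $\sigma:B\to\bar J(A,B)$, and the same lemma shows that $\pi$ is bijective with inverse $\sigma$. Filter $\bar J(A,B)$ by the total order. Then $\pi$ preserves the filtrations by \eqref{eq:pi}, and so does $\sigma$, since $\sigma(\nabla_hb)=h\cdot\sigma(b)$. Hence Proposition~\ref{prp:jet} gives an isomorphism of graded $A_+$--algebras:
\begin{equation}\label{eq:gr}
(\gr B)_+\simeq S_{A_+}\Big(\bigoplus_{k\geq1}Q_k\Big).
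\end{equation}
The same holds for $B^0=\Env(A^0)=\gr B^0$, with modules $Q_k^0$. We use the same basis $(a_i)$ and the same splitting of $E$ for $A$ and $A^0$.

The map $\psi$ is the identity of $A$ in degree $0$. Assume that it is bijective in degrees less than $n$. Choose the family $(b_l)$ of $B^0$ to be homogeneous. Its members of level at most $n$ have degree less than $n$. So we may choose the family of $B$ in such a way that its members of level at most $n$ are lifts of their images by $\psi$, in the same order. For $k\leq n$, the modules $Q_k^0$ and $Q_k$ involve only those members, and \eqref{eq:pi} shows that $\psi$ maps $Q_k^0$ isomorphically onto $Q_k$. By \eqref{eq:gr}, the map $\psi$ is bijective in degree $n$.
\end{proof}

It remains to show that Theorem~\ref{thm:main} does not extend to all $F$-manifold algebras. For $m\in\{2,3\}$, let $A_m$ be the space of polynomials in $x,y$ of degree less than $m$. It is closed under the Poisson bracket of $\K[x,y]$ given by $\{x,y\}=1$. We equip it with this bracket and with the product of $\K[x,y]/\m^m$, where $\m=(x,y)$. Writing $e$ for the constant polynomial $1$, the algebra $A_2$ has basis $e,x,y$, the element $e$ is a unit with zero brackets, and:
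$$x^2=xy=y^2=0,\qquad[x,y]=e.$$
It is a finite dimensional version of the examples of \cite[\S2.5.2]{HMT}, which show that the radical of the ideal of a spectral cover need not be closed under the Poisson bracket.

\begin{thm}\label{thm:counter}
The algebras $A_2$ and $A_3$ are $F$-manifold algebras. In characteristic different from $2$, we have $\Env(A_2)=0$. In characteristic $2$, the morphism $A_3\to\Env(A_3)$ is not injective.
\end{thm}

\begin{proof}
The inclusion of $A_m$ extends to a morphism of Poisson algebras $\theta:S(A_m)\to\K[x,y]$, and $I=\bar S(A_m)\cap\theta^{-1}(\m^m)$. Since $\{\m^m,\m^m\}\subseteq\m^{2m-2}\subseteq\m^m$, Lemma~\ref{lem:coiso} applies.

We keep the names $e,x,y$ for the images in the enveloping algebra, and we let $D$ be any derivation of its commutative product. Assume that $2\neq0$ and $m=2$. From $x^2=0$ we get $xD(x)=0$, and then $D(x)^2+xD^2(x)=0$. Multiplying by $D(x)$ gives $D(x)^3=0$. Similarly, $D(y)^3=0$. Hence:
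$$e=e^5=(\nabla_xy-\nabla_yx)^5=0.$$
Then $x=ex=0$ and $y=ey=0$, and these three elements generate $\Env(A_2)$.

Assume that $2=0$ and $m=3$. From $x^3=x^2y=0$ and $D(x^2)=0$, we get $x^2D(x)=x^2D(y)=0$. Hence $x^2=x^2(\nabla_xy-\nabla_yx)=0$ in $\Env(A_3)$.
\end{proof}

\begin{crl}
In characteristic $0$, the operad $\CPL$ is not a free right $\FMan$--module.
\end{crl}

\begin{proof}
An isomorphism of right modules $\CPL\simeq\mathcal X\circ\FMan$ would give $\Env(A_2)\simeq\mathcal X(A_2)$, as in \cite{DT}. This space is non-zero since $\mathcal X(1)=\K$.
\end{proof}

\begin{rmk}
The failure is not caused by the unit of $A_2$. The $F$-manifold algebra $A_2\otimes t\K[t]/(t^{11})$ is finite dimensional, positively graded and nilpotent. In characteristic different from $2$, the computation above shows that its non-zero element $e\otimes t^{10}=[x\otimes t,y\otimes t]^5$ vanishes in the enveloping algebra. On the other hand, nilpotent elements do not always prevent an embedding: any commutative algebra with the zero bracket is a $\CPL$--algebra with $\nabla=0$.
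\end{rmk}

\end{document}
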